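# Uniformization of weakly Kähler Finsler manifolds of constant holomorphic curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abate and Patrizio asked for a classification of Kähler-type Finsler metrics of constant holomorphic curvature. The Kähler–Finsler case was recently settled, but it excludes their motivating examples, the Kobayashi metrics of strongly convex domains other than the ball, which are only weakly Kähler. We treat complete weakly Kähler metrics. In positive curvature the metric is Fubini–Study. For strongly convex metrics, zero curvature forces a quotient of a complex Minkowski space, and negative curvature with finite volume forces a ball quotient. In the remaining case the universal cover is Stein and has the complex geodesics and Green functions that Lempert found in convex domains.

## 1. Introduction

Throughout, $M$ is a connected complex manifold of dimension $n\ge2$ and $F$ is a strongly pseudoconvex complex Finsler metric. Thus $F(\zeta v)=|\zeta|F(v)$, and off the zero section $G=F^2$ is smooth and positive, with positive definite fibre Levi form. We call $F$ *strongly convex* if the real fibre Hessian of $G$ is positive definite. Volume means Holmes–Thompson volume, that is, the Liouville volume of the unit sphere bundle up to a constant.

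Abate and Patrizio [1] introduced Kähler and weakly Kähler Finsler metrics, and in [1, §8] they raised the classification problem for constant holomorphic curvature. Their motivation was Lempert's theory [15]: the Kobayashi metric of a smoothly bounded strongly convex domain is complete, strongly convex and weakly Kähler, with holomorphic curvature $-4$.

### Previous results

*Kähler–Finsler metrics.* Under an extra curvature symmetry, Abate and Patrizio proved a Cartan–Hadamard theorem for strongly convex metrics of nonpositive constant curvature [1, Theorem 8.10], and classification results in nonnegative curvature [3]. Xia and Zhong [21] classified the strongly convex Kähler–Berwald case. Li, Li and Qiu [16] showed that nonzero constant curvature and the symmetry force the metric to be Hermitian. Finally, Ge and Zhou [12] proved that every Kähler–Finsler metric is Berwald. Without assuming convexity, they deduced that the complete simply connected models are $\mathbb{CP}^n$, complex Minkowski spaces and the ball. So the Kähler–Finsler class contains none of Lempert's examples except the ball.

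*Weakly Kähler metrics.* Under conditions that provide complex geodesics, Faran [10], Pang [18] and Abate–Patrizio [2] showed that a complete metric of curvature $-4$ is the Kobayashi metric. Cui, Guo and Zhou [9] restate the classification problem and solve it for unitary invariant complex Randers metrics. As noted in [12], Lempert's examples show that the uniformization theorem fails in this class.

### New results

We show that, for strongly convex metrics, uniformization fails only when the curvature is negative and the volume is infinite. No curvature symmetry is assumed.

**Theorem A.** *Let $F$ be complete and weakly Kähler, with constant holomorphic curvature $2c$. In (b)–(d), assume that $F$ is strongly convex.*

*(a) If $c>0$, then $(M,F)$ is biholomorphically isometric to $\mathbb{CP}^n$ with a multiple of the Fubini–Study metric.*

*(b) If $c=0$, the universal cover of $(M,F)$ is $\mathbb C^n$ with a translation-invariant norm.*

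*(c) If $c<0$ and $M$ has finite volume (for instance, if $M$ is compact), then $(M,F)$ is a quotient of the unit ball with a multiple of the Bergman metric.*

*(d) If $2c=-4$, then $F$ is the Kobayashi metric. If also $M$ is simply connected, then:*

- *each $\exp_p$ is a $C^1$ diffeomorphism, smooth off the origin;*
- *any two distinct points lie on a unique isometrically embedded holomorphic Poincaré disc;*
- *$\rho=\log\tanh d(p,\cdot)$ is the pluricomplex Green function with pole $p$, and $i\partial\bar\partial\rho$ has rank $n-1$ off $p$;*
- *$M$ is Stein.*

Part (c) is the main result. It is a complex counterpart of Akbar-Zadeh's theorem [4] that compact Finsler manifolds of constant negative flag curvature are Riemannian. Here, however, the flag curvature is not prescribed in directions transverse to the complex line of the flagpole.

The hypotheses have a purely geometric form.

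**Theorem B.** *A strongly convex $F$ is weakly Kähler with constant holomorphic curvature if and only if every nonzero vector is tangent to a germ of totally geodesic complex curve.*

There is also a consequence that involves only invariant metrics. The characterizations of the ball by Wong [20] and Stanton [19] assume that an invariant metric is Hermitian. In finite volume, smoothness and strong convexity suffice.

**Corollary C.** *Let $M$ be complete hyperbolic. Suppose that its Kobayashi metric is smooth off the zero section, strongly convex and of finite volume. The following are equivalent:*

1. *$M$ is a ball quotient.*
2. *The Kobayashi and Carathéodory metrics of the universal cover coincide.*
3. *The Kobayashi metric has holomorphic curvature at most $-4$.*

Lempert's examples show that finite volume is needed in A(c) and in Corollary C. Compact quotients of the bidisc show that the regularity hypothesis of Corollary C cannot be dropped. We do not treat non-convex metrics with $c\le0$, and we do not decide whether the manifolds in (d) are bounded domains.

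### Method

The unit sphere bundle carries an action of a three-dimensional Lie group. Transversally to the orbits we find a normal form of quaternionic type. In it, the failure of $F$ to be Hermitian is a symmetric matrix $s$ that is holomorphic along orbits, and strong convexity gives $\|s\|<1$.

For $c\ge0$ a Bochner formula finishes the proof; the case $c=0$ is in the spirit of Burns [8]. For $c<0$ we prove a theorem of the fixed part, adapting an idea from Hodge theory that Filip [11] brought to Teichmüller dynamics. Together with $\|s\|<1$, it shows that all invariant transverse tensors of odd order vanish. The space of orbits is therefore locally symmetric, and its Killing fields descend to isometries of $M$. Passing from vanishing of invariant tensors to homogeneity follows the strategy of Benoist, Foulon and Labourie [6].

## 2. Structure equations

We use the notation of [1]. Subscripts denote derivatives in $v$, and subscripts after a semicolon denote derivatives in $z$. Write $\dot\partial_\alpha=\partial/\partial v^\alpha$, and put
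$$\Gamma^\alpha_\mu=G^{\bar\beta\alpha}G_{\bar\beta;\mu},\qquad \delta_\mu=\partial_\mu-\Gamma^\alpha_\mu\dot\partial_\alpha,\qquad \chi=v^\mu\delta_\mu,\qquad \Gamma^\alpha=\Gamma^\alpha_\mu v^\mu,\qquad \tau^\alpha=-\bar\chi\Gamma^\alpha .$$
Then $\Gamma^\alpha(\zeta v)=\zeta^2\Gamma^\alpha(v)$. By homogeneity and [1, Lemma 2.1],
$$G_\alpha v^\alpha=G,\qquad G_{\alpha\beta}v^\beta=0,\qquad \delta_\mu G=0,\qquad \delta_{\bar\mu}G_\alpha=0. \tag{1}$$

The holomorphic curvature is $K_F=2G_\alpha\tau^\alpha/G^2$. The metric is *weakly Kähler* if the form
$$T=v^\mu(\delta_\mu G_\alpha-\delta_\alpha G_\mu)\,dz^\alpha$$
vanishes. It is Hermitian exactly when $G_{\alpha\beta}\equiv0$, and then these notions are the usual holomorphic sectional curvature and Kähler condition [1, §§3, 5]. Strong convexity at $v$ means
$$|G_{\alpha\beta}w^\alpha w^\beta|<G_{\alpha\bar\beta}w^\alpha\bar w^\beta\qquad(w\neq0). \tag{2}$$

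Let $\pi:\Sigma=\{G=1\}\to M$ be the unit sphere bundle. The field $\chi$ is tangent to $\Sigma$. On $\Sigma$ define
$$R=i(v^\alpha\dot\partial_\alpha-\bar v^\alpha\dot\partial_{\bar\alpha}),\qquad \lambda=G_\alpha dz^\alpha,\qquad \gamma=-i\,\partial G=i\,\bar\partial G .$$
Both $R$ and $\gamma$ are real. The forms $(\lambda,\bar\lambda,\gamma)$ pair with the fields $(\chi,\bar\chi,R)$ by the identity matrix. We write $L$ for the Lie derivative.

**Lemma 1.** *For every $F$,*
$$[R,\chi]=i\chi,\qquad L_R\lambda=-i\lambda,\qquad L_R\gamma=0,\qquad L_{\bar\chi}\lambda=0,\qquad L_\chi\lambda=i\gamma+T,$$
$$[\chi,\bar\chi]=-\tau^\alpha\dot\partial_\alpha+\bar\tau^\alpha\dot\partial_{\bar\alpha}.$$

*Proof.* The first three identities express homogeneity, and the fourth follows from (1). Applying $\delta_\alpha$ to $G_\mu v^\mu=G$ gives $v^\mu\delta_\alpha G_\mu=G_\mu\Gamma^\mu_\alpha=G_{;\alpha}$. Hence
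$$L_\chi\lambda=\chi(G_\alpha)dz^\alpha+G_\alpha dv^\alpha=T+\partial G.$$
For the last identity, apply both sides to the coordinates. ∎

**Lemma 2.** *Suppose $K_F\equiv2c$, and put $w^\alpha=\tau^\alpha-cGv^\alpha$. Then*
$$iL_\chi\gamma=c\bar\lambda-G_{\alpha\bar\beta}w^\alpha d\bar z^\beta. \tag{3}$$
*If $F$ is weakly Kähler, then $w=0$ wherever $F$ is strongly convex.*

*Proof.* Let $f=G_{;\mu}v^\mu=G_\alpha\Gamma^\alpha$. Then $f_{\bar\beta}=G_{\alpha\bar\beta}\Gamma^\alpha$ and $\bar\chi f=-cG^2$. Differentiate the last identity, and also $\bar\chi G_\alpha=0$, with respect to $\bar v^\beta$:
$$f_{;\bar\beta}+\bar\chi(G_{\alpha\bar\beta}\Gamma^\alpha)-(\dot\partial_{\bar\beta}\bar\Gamma^\sigma)G_{\alpha\bar\sigma}\Gamma^\alpha=-2cGG_{\bar\beta},$$
$$G_{\alpha;\bar\beta}+\bar\chi G_{\alpha\bar\beta}-(\dot\partial_{\bar\beta}\bar\Gamma^\sigma)G_{\alpha\bar\sigma}=0 .$$
Subtracting $\Gamma^\alpha$ times the second equation from the first gives
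$$\chi(G_{;\bar\beta})=G_{\alpha\bar\beta}w^\alpha-cGG_{\bar\beta}.$$
By (1), $L_\chi\bar\partial G=\chi(G_{;\bar\beta})d\bar z^\beta$. This proves (3).

If $T=0$, Lemma 1 and the conjugate of (3) give
$$L_{[\chi,\bar\chi]}\lambda=-iL_{\bar\chi}\gamma=c\lambda-G_{\alpha\bar\beta}\bar w^\beta dz^\alpha.$$
On the other hand, the formula for $[\chi,\bar\chi]$ gives
$$L_{[\chi,\bar\chi]}\lambda=c\lambda+(G_{\alpha\bar\beta}\bar w^\beta-G_{\alpha\beta}w^\beta)dz^\alpha .$$
Thus $G_{\alpha\beta}w^\beta=2G_{\alpha\bar\beta}\bar w^\beta$. Contracting with $w^\alpha$ contradicts (2) unless $w=0$. ∎

In §§3–6, $F$ is weakly Kähler and $K_F\equiv 2c$. Wherever (2) holds, we have
$$[R,\chi]=i\chi,\qquad[\chi,\bar\chi]=icR,\qquad L_\chi\lambda=i\gamma,\qquad L_\chi\gamma=-ic\bar\lambda,\qquad L_\chi\bar\lambda=0. \tag{4}$$
The real fields $X=\chi+\bar\chi$ and $X'=i(\chi-\bar\chi)$ then satisfy
$$[R,X]=X',\qquad [X',R]=X,\qquad [X,X']=2cR.$$
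So $R,X,X'$ span a Lie algebra $\mathfrak g$. It is $\mathfrak{su}(2)$ for $c>0$, the Euclidean motion algebra for $c=0$, and $\mathfrak{sl}(2,\mathbb R)$ for $c<0$.

The form $\operatorname{Re}\lambda$ is the Hilbert form of $F$. It is a contact form exactly where the real Hessian of $G$ is nondegenerate. By Lemma 1, $X$ preserves it. Hence, for strongly convex $F$, the flow $\varphi_t$ of $X$ is the geodesic flow.

Integral curves of $X$ project to unit-speed curves, so $X$ is complete when $F$ is. We shall use Palais's theorem [17]: *a finite-dimensional Lie algebra of vector fields that is generated by complete fields integrates to an action of the corresponding simply connected Lie group.* Here $X$ and $R$ generate $\mathfrak g$.

## 3. A normal form transverse to the orbits

This section is local and applies wherever (2) holds. Put $m=n-1$ and
$$\mathcal O=\operatorname{span}(R,X,X'),\qquad D=\ker\lambda\cap\ker\gamma,\qquad V=D\cap\ker d\pi .$$
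Then $T\Sigma=\mathcal O\oplus D$, and $D$ and $V$ have real ranks $4m$ and $2m$.

Let $E\cong D^*\otimes\mathbb C$ be the bundle of complex 1-forms that annihilate $\mathcal O$. It is preserved by $L_\chi$, $L_{\bar\chi}$ and $L_R$. Its subbundle $A=E\cap\operatorname{span}(dz^\alpha)$ has rank $m$ and is preserved by $L_{\bar\chi}$ and $L_R$.

By (4), the 2-forms
$$\Lambda=d\lambda-i\lambda\wedge\gamma,\qquad \omega=d\gamma+ic\,\lambda\wedge\bar\lambda$$
are sections of $\bigwedge^2E$. The form $\omega$ is real, and
$$L_\chi\Lambda=i\omega,\qquad L_\chi(i\omega)=c\bar\Lambda,\qquad L_\chi\bar\Lambda=0,\qquad L_R\Lambda=-i\Lambda,\qquad L_R\omega=0. \tag{5}$$

For columns of $m$ one-forms, write $\eta\wedge\theta=\sum_j\eta_j\wedge\theta_j$. Put $q=c/2$.

**Proposition 3.** *Locally there are a frame $\theta$ of $A$ and a column $\eta$ such that $(\theta,\eta,\bar\theta,\bar\eta)$ is a frame of $E$ and*
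$$\Lambda=\eta\wedge\theta,\qquad i\omega=\eta\wedge\bar\eta+q\,\theta\wedge\bar\theta,\qquad L_R\theta=0,\qquad L_R\eta=-i\eta. \tag{6}$$
*This normal coframe is unique up to $(\theta,\eta)\mapsto(U\theta,\bar U\eta)$, with $U$ unitary and $R$-invariant. There are matrix functions $a$ and $s=s^T$ such that*
$$\begin{aligned}L_\chi\theta&=-a^*\theta+\bar\eta+s\eta,&\qquad L_{\bar\chi}\theta&=a\theta,\\ L_\chi\eta&=\bar a\eta-q\bar\theta,&L_{\bar\chi}\eta&=-a^T\eta-q\bar s\theta.\end{aligned} \tag{7}$$
*The operator norm of $s$ is less than $1$, and $s$ vanishes exactly where $(G_{\alpha\beta})$ does.*

*Proof.* **Step 1: positivity.** The form $\Lambda$ lies in the ideal generated by $A$. So for any frame $\theta$ of $A$ we can write $\Lambda=\eta\wedge\theta$, with $\eta_j$ in $E$.

Fix $x\in\Sigma$. By Takagi's factorization, choose coordinates in which, at $x$,
$$v=e_n,\qquad G_{\alpha\bar\beta}=\delta_{\alpha\beta},\qquad (G_{\alpha\beta})=\operatorname{diag}(\sigma_1,\dots,\sigma_m,0),\qquad \sigma_j\ge0.$$
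By (2), $\sigma_j<1$. At $x$ we have $V=\{dz=0,\ dv^n=0\}$ and $\Lambda|_D=\sum_{j\le m}dG_j\wedge dz^j$. Put $k_j=(1-\sigma_j^2)^{1/2}$ and take $\theta_j=k_jdz^j$ at $x$. Then
$$\eta_j|_V=k_j^{-1}(d\bar v^j+\sigma_jdv^j),\qquad i\omega|_V=\sum_j d\bar v^j\wedge dv^j=(\eta\wedge\bar\eta)|_V. \tag{8}$$
Since $V=D\cap\ker\theta$, it follows that $(\theta,\eta,\bar\theta,\bar\eta)$ is a frame. Moreover, for any choice of $\theta$, the coefficient matrix of the terms $\eta_j\wedge\bar\eta_l$ in $i\omega$ is positive definite. After a smooth change of $\theta$, this matrix is the identity near $x$.

**Step 2: the normal form.** Define types in $\bigwedge E$ by declaring $W=\operatorname{span}(\theta,\eta)$ to be of type $(1,0)$. The form
$$i\omega=L_\chi\eta\wedge\theta+\eta\wedge L_\chi\theta$$
has no $(0,2)$ part. As $\omega$ is real, it has type $(1,1)$. Completing the square, write
$$i\omega=\eta'\wedge\bar\eta'+\theta\wedge Q\bar\theta,\qquad\eta'=\eta+P\theta .$$
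Comparing the two expressions gives, modulo $W$,
$$L_\chi\theta\equiv\bar\eta',\qquad L_\chi\eta\equiv-P^T\bar\eta'-Q\bar\theta .$$
The $(0,2)$ part of $L_\chi(i\omega)=c\bar\Lambda$ is therefore
$$\big((P-P^T)\bar\eta'\big)\wedge\bar\eta'+2\bar\eta'\wedge Q\bar\theta=c(\bar\eta'-\bar P\bar\theta)\wedge\bar\theta .$$
Hence $P=P^T$ and $Q=qI$. Replacing $\eta$ by $\eta'$ gives the first two equations in (6).

To obtain the other two, choose the coframe along a hypersurface transverse to $R$ and extend it by those equations. By (5), it remains normal.

Any other normal coframe has the form $(U\theta,(U^T)^{-1}\eta+P\theta)$. The formula for $\omega$ forces $U$ to be unitary and $P=0$.

**Step 3: the derivatives.** Define $a$ by $L_{\bar\chi}\theta=a\theta$. From $L_\chi\bar\Lambda=0$ and Cartan's lemma,
$$L_\chi\bar\eta=-a^*\bar\eta+B_3\bar\theta$$
for some matrix $B_3$. By Step 2 we can write
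$$L_\chi\theta=B_0\theta+s\eta+\bar\eta,\qquad L_\chi\eta=B_1\theta+B_2\eta-q\bar\theta .$$
The $(2,0)$ part of $L_\chi\Lambda$ vanishes, so $s=s^T$ and $B_0=-B_2^T$. The $(1,1)$ part of $L_\chi\omega$ vanishes too. Its $\theta\bar\eta$, $\eta\bar\eta$ and $\eta\bar\theta$ terms give $B_1=0$, $B_2=\bar a$ and $B_3=-qs$. This proves (7).

Under a change of normal coframe, $s$ becomes $UsU^T$. In the frame of Step 1, (8) gives
$$(L_\chi\theta_j)|_V=k_jdv^j=(\bar\eta_j-\sigma_j\eta_j)|_V.$$
So $s(x)=-\operatorname{diag}(\sigma_j)$, which proves the last assertion. ∎

Put $|s|^2=\operatorname{tr}(s\bar s)$ and $s'=\chi s+a^*s+s\bar a$. The matrix $s'$ transforms like $s$.

**Proposition 4.** *We have*
$$\bar\chi s=as+sa^T, \tag{9}$$
$$\bar\chi\chi|s|^2=|s'|^2+c\operatorname{tr}\big(s\bar s-(s\bar s)^2\big). \tag{10}$$

*Proof.* Expand $[L_\chi,L_{\bar\chi}]\theta=icL_R\theta=0$ using (7). The coefficient of $\eta$ gives (9). The coefficient of $\theta$ gives
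$$\chi a+\bar\chi a^*+[a^*,a]=-q(I+s\bar s). \tag{11}$$
Applying $L_R$ to the first equation of (7) gives $Rs=2is$. By (9), $\chi|s|^2=\operatorname{tr}(s'\bar s)$.

A change of coframe replaces $a$ by $(\bar\chi U+Ua)U^{-1}$. Since $2\bar\chi=X+iX'$, we may arrange that $a=0$ at a given point. At that point, using $\bar\chi\chi=\chi\bar\chi-icR$, (9) and (11),
$$\bar\chi s'=2cs+(\chi a+\bar\chi a^*)s+s(\chi a+\bar\chi a^*)^T=c(s-s\bar ss).$$
Also $\bar\chi\bar s=\overline{s'}$ there. This proves (10). ∎

## 4. Nonnegative curvature

**Proof of Theorem A(a).** Let $\Sigma_+\subset\Sigma$ be the open set where (2) holds. It is nonempty: it contains any point where the ratio of a Hermitian norm to $F$ is maximal on a fibre.

The set $\Sigma_+$ is $R$-invariant. It is also $X$-invariant, because it is a union of components of the set where the $X$-invariant form $\operatorname{Re}\lambda$ is contact. By Palais's theorem, $SU(2)$ acts on $\Sigma_+$.

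Each orbit is compact. At a maximum of $|s|^2$ on an orbit, the left side of (10) is nonpositive. Since $c>0$ and $\|s\|<1$, we get $s=0$ at that point, and hence on the whole orbit.

Thus $G_{\alpha\beta}=0$ on $\Sigma_+$, and so on its closure. Therefore $\Sigma_+$ is closed, and $\Sigma_+=\Sigma$. Now $F$ is a complete Kähler metric of constant positive holomorphic sectional curvature. Its universal cover is $\mathbb{CP}^n$ [13, Ch. IX, §7]. Every automorphism of $\mathbb{CP}^n$ has a fixed point, so $M=\mathbb{CP}^n$. ∎

**Proof of Theorem A(b).** The fields $X$ and $X'$ generate an action of $\mathbb R^2$. By (10), $|s|^2$ pulls back along each orbit to a bounded subharmonic function on $\mathbb R^2$. This function is constant, so $s'=0$.

Since $L_\chi dz^\alpha=dv^\alpha$, equations (4) and (7) show that on $\Sigma$
$$\operatorname{span}(dz^\alpha,dv^\alpha)=\operatorname{span}(\lambda,\theta,\gamma,\bar\eta+s\eta).$$
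We have $L_\chi\gamma=0$ and
$$L_\chi(\bar\eta+s\eta)=-a^*(\bar\eta+s\eta)+s'\eta .$$
So $L_\chi$ preserves this span. In particular, the span contains $d\Gamma^\alpha=-L_\chi dv^\alpha$, which means that $\Gamma^\alpha$ is a CR function on $\Sigma$.

By homogeneity, $\Gamma^\alpha$ is holomorphic off the zero section. By Hartogs' theorem,
$$\Gamma^\alpha=\Gamma^\alpha_{\beta\mu}(z)v^\beta v^\mu$$
with holomorphic symmetric coefficients. The geodesic equation $\ddot z^\alpha+\Gamma^\alpha(z,\dot z)=0$ is thus that of a torsion-free holomorphic affine connection.

So $F$ is a Berwald metric, and parallel transport preserves $F$ [5, §10.1]. The curvature operators of the connection then lie in the Lie algebra $\mathfrak k$ of a compact subgroup of $GL(n,\mathbb C)$. The curvature of a holomorphic connection is complex bilinear, so these operators lie in $\mathfrak k\cap i\mathfrak k=0$.

The connection is therefore flat, torsion-free and complete. Hence the universal cover is an affine space, on which the complex structure and $F$ are parallel. ∎

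## 5. Negative curvature and finite volume

We prove Theorem A(c). Rescale so that $c=-2$ and $q=-1$. The simply connected group $\mathsf G$ with Lie algebra $\mathfrak g$ acts on $\Sigma$.

Let $\mu$ be the Liouville measure of the contact form $\operatorname{Re}\lambda$. It is finite and $X$-invariant. It is a constant multiple of
$$|\lambda\wedge\bar\lambda\wedge\gamma\wedge\Lambda^m\wedge\bar\Lambda^m|,$$
so it is also $R$-invariant. Hence $\mathsf G$ preserves $\mu$.

### 5.1. Invariant tensors

Give $E$ the Hermitian metric for which $(\theta,\eta,\bar\theta,\bar\eta)$ is orthonormal. By (7) and its conjugate,
$$L_\chi=\nabla_\chi+\Phi,\qquad L_{\bar\chi}=\nabla_{\bar\chi}+\Phi^* .$$
Here $\nabla$ is the part that preserves the four summands of $E$; its matrices are the terms of (7) involving $a$. The endomorphism $\Phi$ is given by
$$\Phi\theta=\bar\eta+s\eta,\qquad\Phi\eta=\bar\theta,\qquad\Phi\bar\eta=s\bar\theta,\qquad\Phi\bar\theta=0 .$$

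We use three properties:

- $\nabla$ is metric, that is, $\chi\langle u,u'\rangle=\langle\nabla_\chi u,u'\rangle+\langle u,\nabla_{\bar\chi}u'\rangle$.
- $\|\Phi\|\le2$.
- $\nabla_{\bar\chi}\Phi=0$. This follows from (9), using a coframe with $a=0$ at the point in question.

Let $\Phi_0$ be obtained from $\Phi$ by putting $s=0$; it does not depend on the normal coframe. The commutator $H=[\Phi_0^*,\Phi_0]$ equals $+1$ on $W$ and $-1$ on $\bar W$. Complex conjugation interchanges $\Phi_0$ and $\Phi_0^*$. So at each $x\in\Sigma$, the operators $\Phi_0,\Phi_0^*,H$ span the complexification of a real three-dimensional Lie algebra $\mathfrak s_x$, which acts on $D_x^*$ and dually on $D_x$.

All these operators act on tensors as derivations. Call a smooth section $u$ of $E^{\otimes k}$ *invariant* if $L_\chi u=L_{\bar\chi}u=0$. Then also $L_Ru=0$, by (4).

**Proposition 5.** *An invariant tensor is annihilated by $\mathfrak s_x$ at every $x$. In particular, invariant tensors of odd order vanish.*

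No boundedness or integrability of the tensor is assumed.

*Proof.* Let $u$ be invariant. Then $\nabla_\chi u=-\Phi u$ and $\nabla_{\bar\chi}u=-\Phi^*u$. Put $\nu=|\Phi u|^2+|\Phi^*u|^2$. We obtain
$$\chi|u|^2=-2\langle\Phi u,u\rangle,\qquad\bar\chi\langle\Phi u,u\rangle=-\nu .$$
By Cauchy–Schwarz, $2|\langle\Phi u,u\rangle|^2\le\nu|u|^2$. So the function $h=-\langle\Phi u,u\rangle/(1+|u|^2)$ satisfies
$$\bar\chi h=\frac{\nu}{1+|u|^2}-\frac{2|\langle\Phi u,u\rangle|^2}{(1+|u|^2)^2}\ \ge\ \frac{\nu}{(1+|u|^2)^2}. \tag{12}$$
Both $h$ and $\bar\chi h$ are bounded, because $\Phi$ is.

Write the action on the right, and regard $\bar\chi$ as a left-invariant complex vector field on the unimodular group $\mathsf G$. Choose $\psi\in C_c^\infty(\mathsf G)$ with Haar integral $1$. Invariance of $\mu$, Fubini's theorem and integration by parts on $\mathsf G$ give
$$\int_\Sigma\bar\chi h\,d\mu=\int_\Sigma\int_{\mathsf G}\psi(y)\,(\bar\chi h)(xy)\,dy\,d\mu(x)=-\Big(\int_{\mathsf G}\bar\chi\psi\,dy\Big)\int_\Sigma h\,d\mu=0 .$$
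By (12) and continuity, $\Phi u=\Phi^*u=0$ everywhere.

Now fix $x$, and choose the coframe so that $s(x)=\operatorname{diag}(s_j)$ with $0\le s_j<1$. Identify the span of $\theta_j,\eta_j,\bar\eta_j,\bar\theta_j$ with $\mathbb C^2\otimes\mathbb C^2$ by sending these vectors, in order, to
$$e_+\otimes e_+,\qquad e_+\otimes e_-,\qquad e_-\otimes e_+,\qquad e_-\otimes e_- .$$
Let $\mathsf f e_+=e_-$ and $\mathsf fe_-=0$, and put $\mathsf h=[\mathsf f^*,\mathsf f]$. On this block,
$$\Phi=\mathsf f\otimes1+s_j\,1\otimes\mathsf f,\qquad[\Phi^*,\Phi]=\mathsf h\otimes1+s_j^2\,1\otimes\mathsf h .$$
Since $[\mathsf h,\mathsf f]=-2\mathsf f$ and $s_j<1$,
$$\big(-\tfrac12\operatorname{ad}[\Phi^*,\Phi]\big)^l\,\Phi=\mathsf f\otimes1+s_j^{2l+1}\,1\otimes\mathsf f\ \longrightarrow\ \mathsf f\otimes1=\Phi_0\qquad(l\to\infty).$$

The annihilator of $u(x)$ is a closed Lie subalgebra of $\operatorname{End}E_x$ containing $\Phi$ and $\Phi^*$. So it contains $\Phi_0$, likewise $\Phi_0^*$, and hence $H$. If $k$ is odd, all eigenvalues of $H$ on $E_x^{\otimes k}$ are odd. Then $u(x)=0$. ∎

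### 5.2. The orbit space is locally symmetric

Using symmetric products in the first formula, define the real tensors
$$g=\sum_j(\eta_j\cdot\bar\eta_j-\theta_j\cdot\bar\theta_j),\qquad\Pi=\omega\otimes\omega-2(\Lambda\otimes\bar\Lambda+\bar\Lambda\otimes\Lambda).$$
They are globally defined, and they are invariant by (7) and (5). So they descend to every local leaf space $Z$ of the foliation $\mathcal O$. There $g$ is a pseudo-Riemannian metric. Let $\nabla^g$ be its Levi-Civita connection and $\mathrm{Rm}$ its curvature.

The covariant tensors $\mathrm{Rm}$, $\nabla^g\mathrm{Rm}$ and $\nabla^g\Pi$ are natural, so their pullbacks glue to invariant tensors on $\Sigma$. The last two have order five. Proposition 5 gives
$$\nabla^g\mathrm{Rm}=0,\qquad\nabla^g\Pi=0 .$$

Let $\mathfrak h\subset\operatorname{End}TZ$ be the annihilator of $g$, $\Pi$ and $\mathrm{Rm}$. It is a parallel subbundle, and it contains the curvature operators by the Ricci identity. Identifying $D_x$ with the corresponding tangent space of $Z$, Proposition 5 also gives $\mathfrak s_x\subset\mathfrak h_x$.

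On $TZ\oplus\mathfrak h$ consider Kostant's connection [14]:
$$\mathcal D_y(Y,C)=\big(\nabla^g_yY-Cy,\ \nabla^g_yC-\mathrm{Rm}(y,Y)\big).$$
It is flat. Indeed, the first component of its curvature vanishes by the first Bianchi identity. The second vanishes because $\nabla^g\mathrm{Rm}=0$ and $C\cdot\mathrm{Rm}=0$. For a parallel section $(Y,C)$ we have $\nabla^gY=C\in\mathfrak h$, so $L_Y\Pi=0$.

These flat bundles pull back and glue to a flat bundle over $\Sigma$. Let $N\subset M$ be a coordinate ball. Then
$$\Sigma_N=\pi^{-1}(N)\cong N\times S^{2n-1}$$
is simply connected, so the flat bundle is trivial on it. We conclude:

> $(*)$ Let $x\in\Sigma_N$, $Y_0\in D_x$ and $C_0\in\mathfrak s_x$. There is a section $Y$ of $D$ on all of $\Sigma_N$ with $L_Y\Pi=0$, which near $x$ projects to the Killing field with initial data $(Y_0,C_0)$.

### 5.3. Lifting the symmetries

**Lemma 6.** *Every vector in $T_x\Sigma$, for $x\in\Sigma_N$, is the value of a real vector field $\tilde Y$ on $\Sigma_N$ with $L_{\tilde Y}\lambda=0$.*

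*Proof.* Put $\omega_1=2\operatorname{Re}\Lambda$, $\omega_2=2\operatorname{Im}\Lambda$ and $\omega_3=\omega$. These forms are pointwise independent, and
$$\Pi=\omega_3\otimes\omega_3-\omega_1\otimes\omega_1-\omega_2\otimes\omega_2.$$
Let $Y$ be as in $(*)$. The equation $L_Y\Pi=0$ says that $L_Y$ acts on the triple $(\omega_j)$ by an $\mathfrak{so}(2,1)$-valued function.

For a section $O$ of $\mathcal O$, the form $L_O\omega_j=\iota_Od\omega_j$ depends pointwise on $O$. By (5), this identifies each fibre of $\mathcal O$ with $\mathfrak{so}(2,1)$. So there is a unique section $O$ such that $\tilde Y=Y+O$ preserves $\Lambda$ and $\omega$.

We claim that $\tilde Y$ preserves $\lambda$. The definitions of $\Lambda$ and $\omega$ give
$$d\Lambda=i(\lambda\wedge\omega-\Lambda\wedge\gamma),\qquad d\omega=ic(\Lambda\wedge\bar\lambda-\lambda\wedge\bar\Lambda).$$
Hence $\lambda'=L_{\tilde Y}\lambda$ and $\gamma'=L_{\tilde Y}\gamma$ satisfy
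$$\lambda'\wedge\omega=\Lambda\wedge\gamma',\qquad\Lambda\wedge\overline{\lambda'}=\lambda'\wedge\bar\Lambda .$$
Contracting the first equation with vectors of $\mathcal O$ shows that $\lambda',\gamma'\in E$. The two sides of the second equation have no type in common, so both vanish. This forces $\lambda'$ to have type $(0,1)$. Now the two sides of the first equation have no type in common, so $\lambda'\wedge\omega=0$. Since $\omega$ has rank $4m\ge4$, we get $\lambda'=0$.

It remains to find the possible values $\tilde Y(x)$. They form a vector space, which maps onto $T_x\Sigma/\mathcal O_x$ because $Y_0$ is arbitrary.

Take $Y_0=0$. Then $(L_Y\omega_j)_x=-C_0\cdot\omega_j$, so $\tilde Y(x)$ is the element of $\mathcal O_x$ that acts on the triple as $C_0$ does. By (6),
$$\Phi_0\Lambda=i\omega,\qquad\Phi_0(i\omega)=-2\bar\Lambda,\qquad\Phi_0\bar\Lambda=0.$$
Thus $\Phi_0$ acts on the triple as $L_\chi$ does, and $\mathfrak s_x$ maps onto $\mathfrak{so}(2,1)$. So the values $\tilde Y(x)$ also fill $\mathcal O_x$. ∎

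### 5.4. Proof of Theorem A(c)

By strong convexity, the Legendre map $v\mapsto G_\alpha(v)dz^\alpha$ is a diffeomorphism from $\Sigma$ onto the unit sphere bundle $\Sigma^*\subset T^*M$ of the dual norm. It identifies $\lambda$ with the restriction of the holomorphic Liouville form $\lambda_0=\xi_\alpha dz^\alpha$.

Extend a field $\tilde Y$ from Lemma 6 to $T^*N\setminus0$, invariantly under positive dilations. Then $L_{\tilde Y}\lambda_0=0$. So the function $f=\lambda_0(\tilde Y)$ satisfies
$$df=-\iota_{\tilde Y}(d\xi_\alpha\wedge dz^\alpha),$$
and is therefore holomorphic. It is homogeneous of degree one in $\xi$. By Hartogs' theorem, $f=\xi_\alpha b^\alpha(z)$ with $b$ holomorphic. Consequently
$$\tilde Yz^\alpha=b^\alpha,\qquad\tilde Y\xi_\alpha=-\xi_\beta\,\partial_\alpha b^\beta .$$

Let $p=\pi(x)$. If $\tilde Y(x)$ is vertical, then $b(p)=0$. In that case $\tilde Y$ restricts to a complex linear vector field on $T_p^*M$ that is tangent to $\Sigma_p^*$.

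By Lemma 6, the compact group of complex linear isometries of $T^*_pM$ therefore has an open orbit on the connected sphere $\Sigma^*_p$. So it acts transitively there. It preserves a positive definite Hermitian form, which must then be constant on $\Sigma^*_p$. Hence the dual norm is Hermitian, and so is $F$ at $p$.

As $p$ is arbitrary, $F$ is a complete Kähler metric of constant negative holomorphic sectional curvature. Its universal cover is the ball [13, Ch. IX, §7]. ∎

## 6. Negative curvature in general

We first record a Gauss formula, valid for every $F$ (compare [2]). Let $f(\zeta)$ be an immersed holomorphic curve. Put $b=f''+\Gamma(f,f')$, and let $b^\perp$ be its component orthogonal to $f'$ for the Levi form $G_{\alpha\bar\beta}(f')$. Along $f'$ we have $\partial_\zeta G=G_\alpha b^\alpha$.

The identity $\dot\partial_{\bar\beta}(G_\alpha\Gamma^\alpha)=G_{\alpha\bar\beta}\Gamma^\alpha$ gives $G_\alpha\dot\partial_{\bar\beta}\Gamma^\alpha=0$. Together with (1), this yields $\partial_\zeta\partial_{\bar\zeta}G=|b|^2-G_\alpha\tau^\alpha$. Hence
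$$\partial_\zeta\partial_{\bar\zeta}\log G(f')=\frac{|b^\perp|^2}{G}-\frac12K_F\,G. \tag{13}$$

**Proof of Theorem A(d).**

*Discs.* Equations (4) also hold on the unit circle bundle $\Sigma_\Delta$ of the Poincaré disc of curvature $-4$. This bundle is the quotient of $\mathsf G$ by its centre. The centre is generated by $\exp(2\pi R)$, so it acts trivially on $\Sigma$.

Each $v\in\Sigma$ thus gives an orbit map $\Sigma_\Delta\to\Sigma$ intertwining $R$ and $\chi$. This map is the derivative of a holomorphic, totally geodesic, isometric immersion $f_v:\Delta\to M$ with $f_v'(0)=v$. So the Kobayashi metric is at most $F$. The reverse inequality follows from (13) and the Ahlfors–Schwarz lemma, as in [2, 10, 18].

*No conjugate points.* Fix $p$, and define $e:(0,\infty)\times\Sigma_p\to\Sigma$ by $e(t,v)=\varphi_t(v)$. Let $\gamma_0=\gamma|_{\Sigma_p}$. By (4), $L_X\lambda=i\gamma$ and $L_X\gamma=4\operatorname{Im}\lambda$. Since $\lambda|_{\Sigma_p}=0$, integration gives
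$$e^*\lambda=dt+\tfrac i2\sinh(2t)\,\gamma_0,\qquad e^*\gamma=\cosh(2t)\,\gamma_0. \tag{14}$$
A vector in the kernel of $d(\pi\circ e)$ is annihilated by $e^*\lambda$, so it lies in $V$.

Let $0\ne Y\in V$. Put $Y_t=d\varphi_tY\in D$, $x=\theta(Y_t)$ and $y=\eta(Y_t)$. The number $x^Ty$ does not depend on the normal coframe. By (7) and $\|s\|<1$,
$$\frac d{dt}\operatorname{Re}(x^Ty)=|x|^2+|y|^2+\operatorname{Re}(x^T\bar sx+y^Tsy)>0 .$$
Since $x(0)=0$, we get $x(t)\neq0$ for all $t>0$. Hence $d\pi(Y_t)\ne0$.

Recall that $\exp_p$ is $C^1$, is smooth off $0$, and has derivative the identity at $0$ [5, §5.3]. We have shown that it is a local diffeomorphism.

By convexity, $|G_\alpha(v)w^\alpha|\le F(w)$ for $v\in\Sigma$. So (14) gives $|dt|\le F\circ d\exp_p$. Lifts of paths of finite length therefore stay in compact sets, and $\exp_p$ is a covering map.

Assume from now on that $M$ is simply connected. Then $\exp_p$ is a diffeomorphism, and the same inequality shows that $t$ is the distance $r=d(p,\cdot)$. As $p$ is arbitrary, all geodesics minimize. So the maps $f_v$ are isometric embeddings. Any two distinct points lie on exactly one such disc, because they lie on exactly one geodesic.

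*The Green function.* Identify $M\setminus\{p\}$ with $(0,\infty)\times\Sigma_p$, and put $\rho=\log\tanh r$. The form $e^*\lambda$ has type $(1,0)$ on $M$. By (14),
$$\partial\rho=\frac{e^*\lambda}{\sinh2r}=\tfrac12(d\rho+i\gamma_0),\qquad i\partial\bar\partial\rho=\tfrac12d\gamma_0 .$$
The form $d\gamma_0=iG_{\alpha\bar\beta}dv^\alpha\wedge d\bar v^\beta$ on $\Sigma_p$ has kernel $\mathbb RR$ and is positive on the complex hyperplane $V\subset T_pM$. So $i\partial\bar\partial\rho$ has complex rank $m$ everywhere on $M\setminus\{p\}$. Its signature is therefore constant.

By (14), $d(\exp_p)_{tv}$ maps $V$ onto a complex hyperplane. The complex structure pulled back to $V$ tends to the standard one as $t\to0$. So $i\partial\bar\partial\rho$ is positive on that hyperplane for small $t$. It follows that $\rho$ is plurisubharmonic.

The function $\rho$ is negative, has a logarithmic pole at $p$, and satisfies $\rho\circ f_v=\log|\zeta|$ for $v\in\Sigma_p$. Any negative plurisubharmonic function with such a pole is at most $\log|\zeta|$ on each of these discs. Hence $\rho$ is the pluricomplex Green function.

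*Steinness.* The kernel of $i\partial\bar\partial\rho$ is tangent to the discs, and $\partial\rho$ does not vanish on it. So the exhaustion $-\log(1-e^{2\rho})$ is strictly plurisubharmonic off $p$. In a coordinate ball about $p$, take its regularized maximum with $\varepsilon(1+|z|^2)$, for small $\varepsilon>0$. This gives a smooth strictly plurisubharmonic exhaustion, and $M$ is Stein by Grauert's theorem [7]. ∎

## 7. Proofs of Theorem B and Corollary C

**Proof of Theorem B.** Suppose that $F$ is weakly Kähler with constant curvature. By (4), $\mathcal O$ is integrable. Its leaves are invariant under $R$ and the geodesic flow, so they project locally to totally geodesic complex curves.

Conversely, suppose such curves exist. Write the geodesic equation as $\ddot z+\hat\Gamma(z,\dot z)=0$. Parametrize a totally geodesic curve tangent to $v$ by a holomorphic $f$ with $f'(0)=v$, chosen so that the Christoffel symbol of the induced metric vanishes at $0$. Then
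$$\hat\Gamma(\zeta v)=-\zeta^2f''(0)=\zeta^2\hat\Gamma(v).$$
So the geodesic spray is $\hat\chi+\overline{\hat\chi}$, where $\hat\chi=v^\alpha\partial_\alpha-\hat\Gamma^\alpha\dot\partial_\alpha$ satisfies $[R,\hat\chi]=i\hat\chi$.

The spray annihilates $G$ and preserves $\operatorname{Re}\lambda$ on $\Sigma$. Separating these equations by $R$-weight gives $\hat\chi G=0$ and
$$0=L_{\overline{\hat\chi}}\lambda=G_{\alpha\bar\beta}\,\overline{(\Gamma^\beta-\hat\Gamma^\beta)}\,dz^\alpha .$$
Thus $\hat\chi=\chi$. The equation of weight zero is $T+\bar T=0$, so $T=0$.

The fields $X$ and $R$, and hence $\chi$, are tangent to the unit circle bundles of the curves. Since $[\chi,\bar\chi]$ is vertical, it equals $i\kappa R$, where $\kappa=K_F/2$. Applying this identity to $\lambda$ gives $L_{\bar\chi}\gamma=i\kappa\lambda$. Applying it to $\gamma$ then gives
$$d\kappa=(\chi\kappa)\lambda+(\bar\chi\kappa)\bar\lambda .$$
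So $\kappa$ is constant on the fibres of $\pi$. As a function on $M$, its differential at $p$ vanishes on every hyperplane $\ker(G_\alpha(v)dz^\alpha)$ with $v\in\Sigma_p$. These hyperplanes span $T_pM$, because $n\ge2$. Hence $\kappa$ is constant. ∎

**Proof of Corollary C.** Let $F$ be the Kobayashi metric. It lifts to the Kobayashi metric of the universal cover. The implication (1)⇒(2) is classical.

(2)⇒(3). Work on the universal cover. Given $v\neq0$, take a Carathéodory extremal function $h$ for $v$, and a germ $f$ with $f'(0)=v$ and $b(0)=0$. The metric $f^*G$ dominates the pullback of the Poincaré metric by $h\circ f$, with equality at $0$. By (13), $K_F(v)\le-4$.

(3)⇒(1). A complete hyperbolic manifold is taut. So each $v\in\Sigma$ equals $f'(0)$ for some holomorphic $f:\Delta\to M$. Put $P=(1-|\zeta|^2)^{-2}$ and $u=\log(G(f')/P)$. Then $u\le0$ and $u(0)=0$. By (13), near $0$,
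$$u_{\zeta\bar\zeta}\ge2P(e^u-1)\ge2Pu .$$
The strong maximum principle gives $u\equiv0$ near $0$. By (13) again, $K_F(f')=-4$ and $b^\perp=0$ there.

The equation $b^\perp=0$ says that $\chi$ is tangent to the unit circle bundle of the curve. Since $v$ is arbitrary, $K_F\equiv-4$ and $[\chi,\bar\chi]=icR$ with $c=-2$. Thus $w=0$, and (3) gives $L_\chi\gamma=-ic\bar\lambda$. By Lemma 1,
$$0=[L_\chi,L_{\bar\chi}]\gamma=ic(T+\bar T).$$
So $F$ is weakly Kähler, and Theorem A(c) applies. ∎
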